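\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Local Converse Theorem with Tame Twists]{On the Local Converse Theorem for $\GL_n$: Essentially Tame Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of residual characteristic $p$. We decide exactly which supercuspidal representations of $\GL_n(F)$ are determined by their gamma factors against essentially tame supercuspidal representations. The criterion is a condition on a simple stratum, and when it holds, twists of degree at most $3n^4$ are enough. It is satisfied whenever the Swan conductor is prime to $n$. It is satisfied by every supercuspidal representation of $\GL_n(F)$ if and only if $p\nmid n$ or $n=p$. For the remaining $n$, we find exactly how wildly ramified the twists have to be.
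\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{introduction}

Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $\psi$ be a nontrivial character of $F$. To irreducible generic representations $\pi$ of $\GL_n(F)$ and $\tau$ of $\GL_k(F)$, Jacquet, Piatetski-Shapiro, and Shalika \cite{JPSS83} attach a gamma factor $\gamma(s,\pi\times\tau,\psi)$. The \emph{local converse theorem} says that $\pi$ can be recovered from these factors as $\tau$ runs over supercuspidal representations.

Of interest is which $\tau$ are really needed. Henniart \cite{H93} showed that one may take $k\le n-1$. Chai \cite{C19} and Jacquet and Liu \cite{JL18} proved Jacquet's conjecture that one may take $k\le n/2$, and the sharpness of this bound is studied in \cite{ALST18,A23}. More recently, Luo and Stevens \cite{LS25} and Adrian, Horzepa, and Luo \cite{AHL26} have considered restrictions on the depth of $\tau$.

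In this paper we restrict the wildness of $\tau$. Recall that $\tau$ is \emph{essentially tame} if its Langlands parameter restricts to a sum of characters on wild inertia. Such a parameter is induced from a character of a tamely ramified extension, and $\tau$ arises from Howe's construction \cite{Ho77}. Twisting by these $\tau$ thus amounts to making a tame base change, twisting by a character, and taking the standard local constant. Tame base change and standard local constants have been the main tools for studying wild parameters explicitly, from the work of Kutzko, Henniart, and Moy in prime degree \cite{K80,H84,KM85} to that of Bushnell and Henniart \cite{BH99,BH14b}. So one would like to know when they suffice.

Let $\mathcal T$ be a set of supercuspidal representations of general linear groups over $F$. We say that a supercuspidal representation $\pi$ of $\GL_n(F)$ is \emph{determined by} $\mathcal T$ if it is the only irreducible generic representation $\pi'$ of $\GL_n(F)$ with
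\[
\gamma(s,\pi'\times\tau,\psi)=\gamma(s,\pi\times\tau,\psi)\qquad\text{for all }\tau\in\mathcal T.
\]
The problem is to find the $\pi$ that are determined by essentially tame twists. If $\pi$ is itself essentially tame, for instance if $p\nmid n$, one can simply twist by $\pi^\vee$. If $n=p$, every twist in Henniart's theorem is essentially tame. Simple supercuspidal representations can be distinguished from all other supercuspidals by their central characters and their twists by tamely ramified characters \cite{AL16,BH14b}; see also \cite{X13}. As far as we know, the problem has not been solved beyond these cases. We solve it for all $n$, $p$, and $F$.

Suppose that the parameter $\sigma$ of $\pi$ is not essentially tame. By removing from $\sigma$ as much as characters can account for (see \S\ref{coresection}), we write
\[
\sigma=\Ind_{K/F}(\chi\otimes\rho).
\]
Here $K/F$ is tamely ramified, $\chi$ is a character of $K^\times$, and the depth of $\rho$ has denominator divisible by $p$. We call $(K,\chi,\rho)$ a \emph{core} of $\sigma$. If the depth of $\sigma$ already has this property, then $(F,1,\sigma)$ is a core. The supercuspidal representation with parameter $\rho$ is built from a simple stratum $[\fa,l,0,\beta]$, and $E=K[\beta]$ is a field, with group of principal units $U_E^{0+}$. We say that $\rho$ is \emph{monogenic} if
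\[
[E:K]=\dim\rho\qquad\text{and}\qquad E^\times=K^\times\,\beta^{\Z}\,U_E^{0+}.
\]
Our main result (Theorem \ref{classification}) is

\begin{thm}\label{maintheorem}
For a supercuspidal representation $\pi$ of $\GL_n(F)$, the following are equivalent.
\begin{enumerate}
\item $\pi$ is determined by essentially tame twists.
\item $\pi$ is determined by essentially tame twists of degree at most $3n^4$.
\item Either $\pi$ is essentially tame, or its parameter has a core $(K,\chi,\rho)$ with $\rho$ monogenic.
\end{enumerate}
\end{thm}

We make no claim that the bound $3n^4$ is sharp. Its interest is that it does not depend on $F$ or on the depth of $\pi$.

In particular (Corollary \ref{carayol}), essentially tame twists determine every $\pi$ whose Swan conductor is prime to $n$. This includes the totally wild Carayol representations of \cite{BH19}, in every degree $p^k$ and every depth.

If $\beta$ is minimal over $K$ and $[E:K]=\dim\rho$, we prove more (Theorem \ref{fibre}): the number of generic representations having the same essentially tame twists as $\pi$ is exactly $[E^\times:K^\times\beta^\Z U_E^{0+}]$. For example, take a middle supercuspidal representation of $\GL_{2h}(F)$ in the sense of \cite{LS25}, and suppose that $p\mid h$. If $\varpi$ is a uniformizer of $F$, the residue of $\varpi\beta^h$ generates the quadratic extension $\mathbb F_{q^2}$ of the residue field $\mathbb F_q$. Essentially tame twists determine the representation if and only if this residue also generates the cyclic group $\mathbb F_{q^2}^\times/\mathbb F_q^\times$.

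When essentially tame twists fail, we can say how far beyond them one has to go. The \emph{wild degree} of $\tau$ is the dimension of an irreducible constituent of its parameter restricted to wild inertia. For $n\ge2$, put $w_n=n/p$ if $n$ is a power of $p$, and otherwise let $w_n$ be the largest power of $p$ dividing $n$.

\begin{thm}\label{wildtheorem}
Let $n\ge 2$.
\begin{enumerate}
\item Every supercuspidal representation of $\GL_n(F)$ is determined by the twists of wild degree at most $w_n$.
\item Suppose that $w_n>1$. There are arbitrarily large finite sets of supercuspidal representations of $\GL_n(F)$ that have pairwise distinct endo-classes, the same central character, and the same gamma factor against every supercuspidal $\tau$, of any degree, whose wild degree is less than $w_n$.
\end{enumerate}
Hence essentially tame twists determine all supercuspidal representations of $\GL_n(F)$ if and only if $p\nmid n$ or $n=p$.
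\end{thm}

Part (1) follows at once from known results, and part (2) is an application of a theorem of Deligne and Henniart \cite{DH81}. Most of our work goes into the implication $(3)\Rightarrow(2)$ of Theorem \ref{maintheorem}, which we now outline.

We first compute how the local constant of $\rho$ changes when we restrict to a tame extension and twist by a character $\eta$. If $\eta$ is represented by an element $c$, the answer involves the characteristic polynomial of $\beta$ at $-c$, and the value of the simple character at the norm of $1+c\beta^{-1}$. We then recover $\rho$ in three steps. Letting the valuation of $c$ approach that of $\beta$ recovers the characteristic polynomial, and with it the stratum. Letting $c$ run over the roots of suitable trinomials, which are tame although $\beta$ is not, recovers the simple character. What remains is a tamely ramified character of $E^\times$. The depth of an essentially tame twist never equals the depth of $\rho$, and for this reason the twists see that character only on $K^\times$ and on $\beta$.

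Our formula for the change in the local constant rests on the non-abelian Gauss sums of Bushnell and Fr\"ohlich \cite{BF85,B87} and on the tame lifting theory of Bushnell and Henniart \cite{BH96,BH03,BH14a}. Related computations appear in \cite{ALST18} for tame parameters, and in work of Takahashi \cite{T04}, who uses tame base change to treat pairs of distinct prime degrees. That certain unramified twists of $\pi$ are invisible to essentially tame $\tau$ can already be read off from the conductor formula of \cite{BHK98}.

The paper is arranged as follows. In \S\ref{functionalequation} and \S\ref{simplecharacters}, we recall what we need about local constants and simple characters. In \S\ref{coresection}, we construct the core. In \S\ref{variation}, we compute the change in the local constant under twisting. In \S\ref{depthzero}, we find the modifications of a parameter that essentially tame twists fail to see, and in \S\ref{converse} we prove Theorem \ref{maintheorem}. Finally, \S\ref{wildtwists} contains the proof of Theorem \ref{wildtheorem}.

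\section{Notation}\label{notation}

The field $F$ may have any characteristic, and its residue field has $q$ elements. We extend the normalized valuation $\val$ of $F$ to all algebraic extensions. For a finite extension $E/F$, let $k_E$ be the residue field, and set
\[
U_E^x=\{1+y:\val(y)\ge x\}\quad(x>0),\qquad U_E^{x+}=\{1+y:\val(y)>x\}\quad(x\ge0).
\]
A \emph{tame} extension is a finite tamely ramified one. We write $\Zp$ for the ring of rational numbers with denominator prime to $p$. We take $\psi$ to be trivial on the maximal ideal of $F$ and nontrivial on the ring of integers. For $L/F$ tame, $\psi_L=\psi\circ\mathrm{Tr}_{L/F}$ has the same property.

Let $W_F$ be the Weil group, let $R^x$ and $R^{x+}$ be its ramification subgroups in the upper numbering, and let $P=R^{0+}$ be wild inertia. If $L/F$ is tame, then $P\subset W_L$, and class field theory maps $R^{x+}$ onto $U_L^{x+}$. We identify characters of $W_L$ and $L^\times$, and do not require them to be unitary. Representations of Weil groups are finite-dimensional, smooth, and semisimple. We write $Y_M$ for the restriction of $Y$ to $W_M$, and often omit the subscript for characters.

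Let $\rho$ be an irreducible representation of $W_L$, with $L/F$ tame. Its \emph{depth} $\dep(\rho)$ is the least $x\ge0$ such that $\rho$ is trivial on $R^{x+}$. Thus $\dep(\rho)=\sw(\rho)/(e(L/F)\dim\rho)$, where $\sw$ is the Swan conductor. The depth depends only on an irreducible constituent $\alpha$ of $\rho|_P$, and the wild degree is $w(\rho)=\dim\alpha$. Since $\alpha$ extends to the Weil group of a tame extension \cite[\S1.3]{BH14a}, we have
\begin{equation}\label{denominator}
w(\rho)\dep(\rho)\in\Zp .
\end{equation}
If irreducible representations $\rho,\tau$ have different depths, every constituent of $\rho\otimes\tau$ has the larger of the two depths.

We say that $c\in L$ \emph{represents} a character $\eta$ of $L^\times$ if $\dep(\eta)=\max(0,-\val(c))$ and
\[
\eta(1+y)=\psi_L(cy)\qquad\text{for }y\in L,\ \val(y)>\dep(\eta)/2 .
\]
Every character is represented by some element, and every element represents some character. Suppose that $c$ represents $\eta$. Then $c$ represents $\eta\eta'$ whenever $\dep(\eta')\le\dep(\eta)/2$, and $c$ represents $\eta_M$ for every tame $M/L$. If $z$ represents $\delta$ and $\dep(\delta)>\dep(\eta)$, then $z+c$ represents $\delta\eta$. Expanding the determinant gives
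\begin{equation}\label{dettrace}
\eta(\det(1+y))=\psi_L(c\tr y)
\end{equation}
for every matrix $y$ over $L$ whose eigenvalues all have valuation greater than $\dep(\eta)/2$.

\section{The local functional equation for general linear groups}\label{functionalequation}

In this section we collect the properties of local constants that will be used.

Let $L/F$ be tame, let $\pi$ be a supercuspidal representation of $\GL_d(L)$, and let $\bv\in\pi$ and $\bv^\vee\in\pi^\vee$. For a Schwartz function $\Phi$ on $M_d(L)$, put $\hat\Phi(x)=\int\Phi(y)\psi_L(\tr xy)\,dy$, using the self-dual measure. The functional equation of Godement and Jacquet \cite{GJ72} is
\begin{multline}\label{GJ}
\int\hat\Phi(g)\langle\pi(g^{-1})\bv,\bv^\vee\rangle|\det g|^{\frac{d+1}2-s}\,d^\times g\\
=\gamma(s,\pi,\psi_L)\int\Phi(g)\langle\pi(g)\bv,\bv^\vee\rangle|\det g|^{s+\frac{d-1}2}\,d^\times g .
\end{multline}

The local Langlands correspondence \cite{LRS93,HT01,H00} attaches a supercuspidal representation $\pi_\rho$ to each irreducible representation $\rho$ of $W_L$, preserving depth and local factors of pairs. Each supercuspidal support belongs to exactly one irreducible generic representation, and gamma factors are multiplicative. We may therefore replace the generic representations $\pi'$ of \S\ref{introduction} by the $n$-dimensional representations $\sigma'$ of $W_F$.

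For a representation $Y$ of $W_L$, we abbreviate $\eps(s,Y,\psi_L)$ and $\gamma(s,Y,\psi_L)$ to $\eps(Y)$ and $\gamma(Y)$. They are still functions of $s$, and
\begin{equation}\label{gammaformula}
\gamma(Y)=\eps(Y)\prod_\lambda\frac{1-\lambda q_L^{-s}}{1-\lambda^{-1}q_L^{s-1}},
\end{equation}
where $q_L=|k_L|$ and $\lambda$ runs over the eigenvalues of Frobenius on the inertia invariants. If $Y^P=0$, then $\gamma(Y)=\eps(Y)$ is a constant multiple of $q_L^{-s\sw(Y)}$. If $M/L$ is tame and $Y,Y'$ are representations of $W_M$ of equal dimension, then
\[
\eps(\Ind_{M/L}Y')/\eps(\Ind_{M/L}Y)=\eps(Y')/\eps(Y).
\]
We use this, together with Mackey's formula, without further comment.

\begin{lem}\label{poles}
Let $\sigma,\sigma'$ be representations of $W_F$ of the same dimension, with $\sigma$ irreducible. If $\gamma(\sigma'\otimes\sigma^\vee)=\gamma(\sigma\otimes\sigma^\vee)$, then $\sigma'\cong\sigma$.
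\end{lem}

\begin{proof}
For $Y=\sigma\otimes\sigma^\vee$, the numbers $\lambda$ in \eqref{gammaformula} are roots of unity, and one of them is $1$. So $\gamma(\sigma'\otimes\sigma^\vee)$ vanishes at $s=0$. By \eqref{gammaformula} again, $\sigma'\otimes\sigma^\vee$ contains the trivial representation.
\end{proof}

We also need the following special case of a theorem of Deligne and Henniart.

\begin{thm}\cite[Th\'eor\`eme 4.6]{DH81}\label{DH}
Let $Y$ be a representation of $W_L$ whose constituents all have depth at least $r>0$. Let $\nu,\nu'$ be representations of $W_L$ with the same dimension and determinant, whose constituents all have depth less than $r/2$. Then $\eps(Y\otimes\nu)=\eps(Y\otimes\nu')$.
\end{thm}

\section{The simple characters of $\GL_m$}\label{simplecharacters}

In this section we recall the parts of \cite{BK93,BH96,BH14a} on which the computations depend.

Let $K/F$ be tame, and let $\rho$ be an irreducible representation of $W_K$ of dimension $m$ and depth $r>0$. Then $\pi_\rho$ contains a maximal simple character $\theta\in\mathcal C(\fa,\beta)$, attached to a simple stratum $[\fa,l,0,\beta]$ in $M_m(K)$. Write $\fP$ for the radical of $\fa$, and $U_\fa^i=1+\fP^i$. The algebra $E=K[\beta]$ is a field, $E^\times$ normalizes $\fa$, $\beta\fa=\fP^{-l}$, and $\val(\beta)=-r$. The domain $H^1(\beta,\fa)$ of $\theta$ contains $U_E^{0+}$ and $U_\fa^{[l/2]+1}$. On the latter group, $\theta$ is the character
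\[
\psi_\beta(1+y)=\psi_K(\tr\beta y).
\]
On the elements of $H^1(\beta,\fa)$ that commute with $E$, we have $\theta=\theta_E\circ\det_E$ for a character $\theta_E$ of $U_E^{0+}$. In particular $\theta=\theta_E^{m/[E:K]}$ on $U_E^{0+}$. We call $(E,\beta,\theta)$ a \emph{datum} of $\rho$, and
\[
f(X)=\det(X+\beta)\in K[X]
\]
its \emph{polynomial}. It is monic of degree $m$, and all of its roots have valuation $-r$.

\begin{thm}[Bushnell--Henniart]\label{BH}
Let $\alpha$ be an irreducible constituent of $\rho|_P$, with stabilizer $W_Z$ in $W_K$.
\begin{enumerate}
\item The extension $Z/K$ is tame, and $\alpha$ extends to a representation $\rho_\alpha$ of $W_Z$. The map $\nu\mapsto\Ind_{Z/K}(\rho_\alpha\otimes\nu)$ is a bijection from the representations of $W_Z/P$ to the representations of $W_K$ whose constituents all contain $\alpha$. The image of $\nu$ is irreducible if and only if $\nu$ is.
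\item An irreducible representation of $W_K$ contains $\alpha$ if and only if its simple character is endo-equivalent to $\theta$. The field $Z$ is isomorphic to the maximal tame subextension of $E/K$, and $[E:K]=w(\rho)[Z:K]$.
\item Let $M/K$ be tame. Write $M\otimes_KE=\prod_iE_i$, and let $\beta_i$ be the image of $\beta$ in $E_i$. The constituents of $\rho_M$ fall into classes indexed by $i$, and class $i$ has total dimension $m[E_i:M]/[E:K]$. Each member of class $i$ has a datum with field $E_i$, element $\beta_i$, and $\theta_{E_i}=\theta_E\circ\Nm_{E_i/E}$.
\end{enumerate}
\end{thm}

Part (1) is \cite[\S\S1.2--1.4]{BH14a}. Part (2) combines the Ramification Theorem and the Tame Parameter Theorem \cite[\S6]{BH14a}; see also \cite{BH03}. Part (3) is the compatibility of the Ramification Theorem with tame lifting \cite[\S\S2.3, 6.2]{BH14a}, which we have written out as follows. The $M/K$-lifts of the endo-class of $\theta$ are indexed by the fields $E_i$, and they correspond to the $W_M$-orbits of conjugates of $\alpha$. The $i$-th lift is obtained by transferring $\theta$ to the $K$-vector space $E_i$ and restricting to the centralizer of $M$ \cite{BH96}. Transfer preserves $\theta_E$, and $\det_E$ equals $\Nm_{E_i/E}$ on $E_i^\times$, which gives the formula for $\theta_{E_i}$. The dimension count comes from (2) over $K$ and over $M$.

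Part (1) holds in depth zero as well, and an irreducible $\nu$ is induced from a character of an unramified extension. Hence every irreducible essentially tame representation is induced from a character of a tame extension. Conversely, all constituents of such an induced representation are essentially tame.

Put $e=e(E/K)$, and let $\varpi$ be a uniformizer of $K$. Recall that $\beta$ is \emph{minimal} over $K$ if $\gcd(l,e)=1$ and the residue $\bar\beta$ of $\varpi^l\beta^e$ generates the field $k_E$ over $k_K$. Following \cite{ALSX16}, we call $\rho$ \emph{minimax} if $\beta$ is minimal and $[E:K]=m$. In that case,
\begin{equation}\label{orthogonal}
\val\Big(\sum_{j=0}^{m-1}a_j\beta^j\Big)=\min_j\,(\val(a_j)-jr)\qquad(a_j\in K).
\end{equation}
Moreover $H^1(\beta,\fa)=U_E^{0+}U_\fa^{[l/2]+1}$, and $\mathcal C(\fa,\beta)$ consists of all the characters of this group that extend $\psi_\beta$ \cite[(3.2.1)]{BK93}.

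The equality $E^\times=K^\times\beta^\Z U_E^{0+}$ says that $\gcd(l,e)=1$ and that $\bar\beta$ generates the group $k_E^\times/k_K^\times$. So a monogenic representation is minimax.

\section{The core of a Langlands parameter}\label{coresection}

In this section we separate a parameter into an essentially tame part and a part whose depth no essentially tame representation can have. This is a truncated form of Howe's factorization \cite{Ho77}.

\begin{lem}\label{core}
Let $\sigma$ be an irreducible representation of $W_F$ that is not essentially tame. There are a tame extension $K/F$, a character $\chi$ of $K^\times$, and an irreducible representation $\rho$ of $W_K$ of depth $r\notin\Zp$, such that $\sigma\cong\Ind_{K/F}(\chi\otimes\rho)$ and $W_K$ is the stabilizer of $\chi|_{R^{r+}}$ in $W_F$.
\end{lem}

\begin{proof}
Let $\alpha$ be a constituent of $\sigma|_P$. Extend it to a representation $\rho_1$ of $W_L$, with $L/F$ tame and Galois. Choose a character $\xi$ of $L^\times$ for which $r=\dep(\xi^{-1}\otimes\rho_1)$ is least. We have $r>0$, because $\dim\alpha>1$.

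Let $(E,\beta,\theta)$ be a datum of $\xi^{-1}\otimes\rho_1$. By Theorem \ref{BH}(2), $E/L$ is totally ramified of $p$-power degree. If $r\in\Zp$, then $\val(\beta)\in\val(L^\times)$, so there is $c\in L$ with $\val(\beta+c)>-r$. Let $\eta$ be represented by $c$. By \eqref{dettrace}, the twist of $\pi_{\xi^{-1}\otimes\rho_1}$ by $\eta$ has a nonzero vector fixed by $U_\fa^l$. Its depth is then less than $r$, contrary to the choice of $\xi$. Hence $r\notin\Zp$.

Let $W_K\supset W_L$ be the stabilizer of $\xi|_{R^{r+}}$. Since $L/K$ is tame, the graded pieces of $U_L^{r+}$ are cohomologically trivial for $\mathrm{Gal}(L/K)$, and so is $U_L^{r+}$. The invariant character $\xi|_{U_L^{r+}}$ therefore factors through the norm onto $U_K^{r+}$. So there is a character $\chi$ of $K^\times$ that agrees with $\xi$ on $R^{r+}$. The depth of $\xi/\chi_L$ is at most $r$ and lies in $\Zp$, so it is less than $r$. Thus $\chi^{-1}\otimes\alpha$ has depth $r$. By Clifford theory, the $\chi$-isotypic subspace of $\sigma|_{R^{r+}}$ is an irreducible representation of $W_K$ that induces $\sigma$. It contains $\alpha$, and we let $\rho$ be its twist by $\chi^{-1}$.
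\end{proof}

Any triple $(K,\chi,\rho)$ as in Lemma \ref{core} is called a \emph{core} of $\sigma$. If $\rho'$ is a representation of $W_K/R^{r+}$, then $\chi\otimes\rho'$ is the $\chi$-isotypic subspace of $\Ind_{K/F}(\chi\otimes\rho')|_{R^{r+}}$. So the induced representation determines $\rho'$.

\section{The computation of $\eps(\rho_M\otimes\delta\eta)$}\label{variation}

In this section, we compute the effect on local constants of a twist of smaller depth. We evaluate \eqref{GJ} on a function with small support, as in \cite{BF85,B87}. A Gauss sum appears, but it cancels from the ratio that we want.

\begin{lem}\label{gausssum}
Let $\pi$ be a supercuspidal representation of $\GL_d(L)$, and let $\fa$ be a hereditary order in $M_d(L)$, with radical $\fP$. Let $E/L$ be a subfield of $M_d(L)$ such that $E^\times$ normalizes $\fa$, and let $b\in E$ satisfy $b\fa=\fP^{-l}$ with $l\ge1$. Suppose that $\pi$ has a vector $\bv\ne0$ on which $U_\fa^{[l/2]+1}$ acts by $\psi_b$ and $U_E^{0+}$ acts by a character $\theta$. If $c$ represents $\eta$ and $\dep(\eta)<-\val(b)$, then
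\[
\frac{\gamma(s,\eta\pi,\psi_L)}{\gamma(s,\pi,\psi_L)}=\psi_L(dc)\,\eta(\det(b+c))^{-1}\,\theta(1+cb^{-1})^{-1}.
\]
\end{lem}

\begin{proof}
Put $k=[l/2]+1$ and $h=l-[l/2]$, so that $1\le h\le k$. Choose $\bv^\vee$ with $\langle\bv,\bv^\vee\rangle=1$. Let $\Phi$ be $\psi_b^{-1}$ on $U_\fa^k$ and zero elsewhere. The integral on the right of \eqref{GJ} is then the volume of $U_\fa^k$. Also $\hat\Phi(x)$ equals $\mathrm{vol}(\fP^k)\psi_L(\tr x)$ on $b+\fP^{1-k}=bU_\fa^h$, and vanishes elsewhere. Therefore
\begin{equation}\label{gammaintegral}
\gamma(s,\pi,\psi_L)=C|\det b|^{\frac{d+1}2-s}\int_{U_\fa^h}\psi_L(\tr bx)\langle\pi(x^{-1}b^{-1})\bv,\bv^\vee\rangle\,d^\times x,
\end{equation}
where $C$ depends only on $\fa$ and $l$.

The eigenvalues of an element of $\fP^h$ have valuation at least $-\val(b)/2>\dep(\eta)/2$. By \eqref{dettrace},
\[
\psi_L(\tr cx)\,\eta(\det x)^{-1}=\psi_L(dc)\qquad(x\in U_\fa^h).
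\]
In particular, $U_\fa^k$ acts on $\bv$ in $\eta\pi$ by $\psi_{b+c}$. So \eqref{gammaintegral} holds for $\eta\pi$ with $b+c$ in place of $b$. We have $|\det(b+c)|=|\det b|$ and
\[
\pi((b+c)^{-1})\bv=\theta(1+cb^{-1})^{-1}\pi(b^{-1})\bv .
\]
The new integrand is thus the old one multiplied by the asserted constant.
\end{proof}

\begin{prop}\label{twistformula}
Let $\rho$ be an irreducible representation of $W_K$ of dimension $m$ and depth $r>0$, with datum $(E,\beta,\theta)$ and polynomial $f$. Let $M/K$ be tame, and let $z,c\in M$ represent characters $\delta,\eta$. Assume either that $\delta=1$, $z=0$, and $\dep(\eta)<r$, or that $\dep(\delta)>\max(r,\dep(\eta))$. Then
\begin{multline*}
\frac{\eps(\rho_M\otimes\delta\eta)}{\eps(\rho_M\otimes\delta)}
=\psi_M(mc)\;\eta(f(z+c))^{-1}\;\delta\Big(\frac{f(z+c)}{f(z)}\Big)^{-1}\\
\times\theta\Big(\Nm_{M\otimes_KE/E}\Big(1+\frac{c}{\beta+z}\Big)\Big)^{-1}.
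\end{multline*}
\end{prop}

\begin{proof}
Let $\rho_j$ be a constituent of $\rho_M$ in class $i$ of Theorem \ref{BH}(3). Let $d_j$ be its dimension, $(E_i,\beta_i,\theta_j)$ its datum, and $f_j$ its polynomial. Take a nonzero vector of $\pi_{\rho_j}$ transforming by $\theta_j$. By \eqref{dettrace}, it satisfies the hypothesis of Lemma \ref{gausssum} for the representation $\delta\pi_{\rho_j}$, the element $b=\beta_i+z$, and the character $\theta_j\cdot(\delta\circ\det)$. All the depths involved are positive, so $\gamma=\eps$, and the ratio for $\rho_j$ is
\[
\psi_M(d_jc)\;\eta(f_j(z+c))^{-1}\;\delta\Big(\frac{f_j(z+c)}{f_j(z)}\Big)^{-1}\theta_j\Big(1+\frac c{\beta_i+z}\Big)^{-1}.
\]
Here $f_j=\Nm_{E_i/M}(X+\beta_i)^{d_j/[E_i:M]}$, and $\theta_j=(\theta_E\circ\Nm_{E_i/E})^{d_j/[E_i:M]}$ on $U_{E_i}^{0+}$. In each class the exponents $d_j/[E_i:M]$ add up to $m/[E:K]$. Multiplying over $j$ gives the result.
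\end{proof}

\section{The computation of depth zero twists}\label{depthzero}

In this section, $\sigma$ has core $(K,\chi,\rho)$, and $\rho$ has dimension $m$, depth $r$, and datum $(E,\beta,\theta)$. By Theorem \ref{BH} we may write
\[
\rho=\Ind_{Z/K}(\rho_\alpha\otimes\nu),\qquad \dim\nu=m/[E:K].
\]
We study the effect of changing $\nu$.

Suppose first that $[E:K]=m$. We choose $\rho_\alpha$ so that $\nu=1$, and put $w=\dim\alpha$. The representation $\rho_\alpha$ is a constituent of $\rho_Z$, so it has a datum whose field is a factor $E_i$ of $Z\otimes_KE$. Since $[E_i:K]\le w[Z:K]=[E:K]$, we have $E_i=E$. This identifies $Z$ with the maximal tame subextension of $E/K$, and the polynomial of $\rho_\alpha$ is $f_\alpha(X)=\Nm_{E/Z}(X+\beta)$.

As $E/Z$ is totally ramified of $p$-power degree, the norm induces an isomorphism $E^\times/U_E^{0+}\to Z^\times/U_Z^{0+}$. So each character $\mu$ of $E^\times/U_E^{0+}$ is $\mu_0\circ\Nm_{E/Z}$ for a unique character $\mu_0$ of $Z^\times$ of depth zero. Set
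\[
\rho^\mu=\Ind_{Z/K}(\rho_\alpha\otimes\mu_0),\qquad\sigma^\mu=\Ind_{K/F}(\chi\otimes\rho^\mu).
\]
The $\rho^\mu$ are pairwise inequivalent, and they are all the irreducible $m$-dimensional representations of $W_K$ containing $\alpha$. Hence the $\sigma^\mu$ are also pairwise inequivalent.

\begin{lem}\label{mutwist}
Suppose that $[E:K]=m$. Let $M/K$ be tame, and let $c\in M$ represent a character $\xi$. Then $\dep(\xi)\ne r$, and
\[
\frac{\eps((\rho^\mu)_M\otimes\xi)}{\eps(\rho_M\otimes\xi)}=
\begin{cases}
\mu(\beta)^{-[M:K]}&\text{if }\dep(\xi)<r,\\
\mu(\Nm_{M/K}c)^{-1}&\text{if }\dep(\xi)>r.
\end{cases}
\]
\end{lem}

\begin{proof}
The first assertion holds because $r\notin\Zp$. The ratio is the product, over the factors $M'$ of $M\otimes_KZ$, of
\[
\eps((\rho_\alpha)_{M'}\otimes\xi\mu_0)/\eps((\rho_\alpha)_{M'}\otimes\xi).
\]
We claim that this equals $\mu_0(\Nm_{M'/Z}f_\alpha(c))^{-1}$. If $\dep(\xi)<r$, apply Proposition \ref{twistformula} to $\rho_\alpha$ with $\delta=1$ and with $\eta=\xi\mu_0$ and $\eta=\xi$, both represented by $c$. If $\dep(\xi)>r$, apply it with $\delta=\xi$ and with $\eta=\mu_0$, represented by $0$. This proves the claim.

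Modulo principal units, $f_\alpha(c)$ is $\Nm_{E/Z}\beta$ in the first case and $c^w$ in the second. Since $\mu=\mu_0^w$ on $K^\times$, the lemma follows on taking the product over $M'$.
\end{proof}

\begin{prop}\label{invisible}
\begin{enumerate}
\item Suppose that $[E:K]=m$ and that $\mu$ is trivial on $K^\times\beta^\Z$. Then $\gamma(\sigma^\mu\otimes\tau)=\gamma(\sigma\otimes\tau)$ for every essentially tame $\tau$.
\item Suppose that $[E:K]<m$. Then there is a representation $\sigma'\not\cong\sigma$ of the same dimension such that $\gamma(\sigma'\otimes\tau)=\gamma(\sigma\otimes\tau)$ for every essentially tame $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\sigma\otimes\tau=\Ind_{K/F}(\rho\otimes\chi\otimes\tau_K)$, and $\chi\otimes\tau_K$ is essentially tame. In both parts it is therefore enough to compare twists of $\rho$ by irreducible essentially tame representations $\tau'$ of $W_K$. None of these twists has $P$-invariants, so we may work with $\eps$.

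For (1), write $\tau'=\Ind_{M/K}\xi$ and apply Lemma \ref{mutwist}.

For (2), note that $\nu$ is irreducible of dimension greater than one. Let $\nu'=\det\nu\oplus1\oplus\dots\oplus1$ have the same dimension, and set $\rho'=\Ind_{Z/K}(\rho_\alpha\otimes\nu')$. Since $\dep(\tau')\neq r$, all constituents of $\rho_\alpha\otimes\tau'_Z$ have depth at least $r$. Theorem \ref{DH} gives $\eps(\rho'\otimes\tau')=\eps(\rho\otimes\tau')$. Take $\sigma'=\Ind_{K/F}(\chi\otimes\rho')$.
\end{proof}

\section{The converse theorem}\label{converse}

In this section we show that, when $\rho$ is minimax, Proposition \ref{invisible}(1) accounts for everything that essentially tame twists fail to see.

\begin{thm}\label{fibre}
Let $\sigma$ have dimension $n$ and core $(K,\chi,\rho)$, with $\rho$ minimax. Let $\sigma'$ be an $n$-dimensional representation of $W_F$ such that $\gamma(\sigma'\otimes\tau)=\gamma(\sigma\otimes\tau)$ for all irreducible essentially tame $\tau$ of dimension at most $3n^4$. Then $\sigma'\cong\sigma^\mu$ for a unique character $\mu$ of $E^\times/K^\times\beta^\Z U_E^{0+}$.
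\end{thm}

We keep these hypotheses until the theorem is proved. We rescale $\val$, and with it all depths and filtrations, so that $\val(K^\times)=\Z$. Thus $r=l/e$, where $e=e(E/K)$. Let $\varpi$ be a uniformizer of $K$, and put
\[
N=4n^3+1,\qquad\Lambda=\bigcup_{i=1}^n\tfrac1i\Z .
\]
Since $p\mid n$, the integer $N$ is prime to $p$. The set $\Lambda$ contains the depth of every irreducible representation of $W_K$ of dimension at most $n$. Distinct elements of $\Lambda$ differ by more than $n^{-2}$.

We first note that $\sigma'$ has no essentially tame constituent $\tau$. Otherwise $\gamma(\sigma'\otimes\tau^\vee)=\gamma(\sigma\otimes\tau^\vee)$ would be a monomial in $q^{-s}$. By \eqref{gammaformula}, the nonempty finite multiset of numbers $\lambda$ for $\sigma'\otimes\tau^\vee$ would then be stable under multiplication by $q$, which is impossible. So $\gamma=\eps$ for all essentially tame twists of $\sigma$ and $\sigma'$.

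Put $\Sigma=\chi^{-1}\otimes\sigma_K$ and $\Sigma'=\chi^{-1}\otimes\sigma'_K$. Let $L/K$ be tame of degree at most $N$, and let $\eta$ be a character of $L^\times$. The representation $\Ind_{L/F}(\chi^{-1}\eta)$ has dimension at most $Nn/2\le3n^4$. Twisting by it, we obtain
\begin{equation}\label{hypothesis}
\eps(\Sigma'_L\otimes\eta)=\eps(\Sigma_L\otimes\eta).
\end{equation}

\begin{lem}\label{samecore}
We have $\sigma'\cong\Ind_{K/F}(\chi\otimes\rho')$, where $\rho'$ has dimension $m$ and all its constituents have depth $r$.
\end{lem}

\begin{proof}
Take $L=K(\varpi^{1/N})$, and let $\eta$ have positive depth $u\in\frac1N\Z\setminus\Lambda$. The Swan conductor of $\Sigma_L\otimes\eta$ is
\[
N\sum_i\dim(\Sigma_i)\max(\dep(\Sigma_i),u),
\]
where $\Sigma_i$ runs over the constituents of $\Sigma$. By \eqref{hypothesis}, this equals the corresponding expression for $\Sigma'$. Both expressions are affine in $u$ on each of the intervals $(r-n^{-2},r)$ and $(r,r+n^{-2})$, and each interval contains at least two points of $\frac1N\Z$.

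Comparing slopes, we see that the constituents of depth less than $r$ have the same total dimension in $\Sigma$ and in $\Sigma'$, and so do those of depth at most $r$. For $\Sigma$ these dimensions are $0$ and $m$. Let $\rho'$ be the space of $R^{r+}$-invariants in $\Sigma'$. By Clifford theory, $\Ind_{K/F}(\chi\otimes\rho')$ embeds in $\sigma'$, and both have dimension $n$.
\end{proof}

Let $g$ run over representatives for $W_K\backslash W_F/W_K$, including $g=1$. Put $K_g=K\cdot gK$, and let $\delta_g$ be the character ${}^g\chi/\chi$ of $K_g^\times$. Then
\[
\Sigma=\bigoplus_g\Ind_{K_g/K}\big(({}^g\rho)_{K_g}\otimes\delta_g\big),
\]
and likewise for $\Sigma'$. For $g\ne1$, the definition of a core gives $\dep(\delta_g)>r$. This depth lies in $\Lambda$, because $[K_g:K]\le n$, so
\begin{equation}\label{gap}
\dep(\delta_g)>r+n^{-2}\qquad(g\ne1).
\end{equation}
Let $z_g\in K_g$ represent $\delta_g$, with $z_1=0$. Equation \eqref{hypothesis} becomes
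\begin{equation}\label{master}
\prod_g\prod_M\frac{\eps(({}^g\rho')_M\otimes\delta_g\eta)}{\eps(({}^g\rho)_M\otimes\delta_g\eta)}=1,
\end{equation}
where $M$ runs over the factors of $L\otimes_KK_g$, regarded as tame extensions of $gK$. In each of the steps below, \eqref{gap} will let us isolate the term $g=1$.

Let $f$ be the polynomial of $\rho$. Choose a datum for each constituent of $\rho'$, and let $f'$ be the product of their polynomials. For $H=\sum a_jX^j$, put $\val_u(H)=\min_j(\val(a_j)-ju)$. Define
\[
\kappa=\val_r(f'-f)+mr .
\]
The polynomials $f,f'$ are monic of degree $m$, with roots of valuation $-r$. Hence $0\le\kappa\le\infty$.

\begin{lem}\label{polynomial}
We have $\kappa\ge r/2$.
\end{lem}

\begin{proof}
Suppose that $\kappa<r/2$. Both $\kappa$ and $r$ lie in $\frac1e\Z$, so $\kappa\le r/2-1/(2n)$. Choose $u\in\frac1N\Z$ with $r-1/N<u<r$; then $u>0$ and $u\notin\Lambda$. Let $L=K(\varpi^{1/N})$, take $c\in L$ of valuation $-u$, and let $\eta$ be represented by $c$.

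If $\eta'$ has depth at most $u/2$, then $c$ also represents $\eta\eta'$. Divide \eqref{master} for $\eta\eta'$ by \eqref{master} for $\eta$, and apply Proposition \ref{twistformula} to all constituents. We get $\eta'(y)=1$, where
\[
y=\prod_g\prod_M\Nm_{M/L}\Big(\frac{(gf')(z_g+c)}{(gf)(z_g+c)}\Big).
\]
Since $\eta'$ is arbitrary, $\val(y-1)>u/2$.

Now write $f'-f=\sum_{j<m}a_jX^j$. The nonzero terms $a_jc^j$ have distinct valuations, because $u\notin\Lambda$, and $\val(f(c))=-mr$. So the factor of $y$ with $g=1$ is a unit $y_1$ with
\[
\val(y_1-1)=\val_u(f'-f)+mr\le\kappa+m(r-u)<\kappa+\frac1{4n^2}.
\]
For $g\ne1$, put $r_g=\dep(\delta_g)$. Then $\val(z_g+c)=-r_g$ and $\val((gf)(z_g+c))=-mr_g$. For $j<m$, \eqref{gap} gives
\[
\val(a_j)-jr_g+mr_g\ge\kappa+(m-j)(r_g-r)>\kappa+n^{-2}.
\]
Thus all other factors of $y$ lie in $U_L^{\kappa+n^{-2}}$. It follows that
\[
\val(y-1)=\val(y_1-1)<\frac r2-\frac1{2n}+\frac1{4n^2}<\frac u2,
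\]
a contradiction.
\end{proof}

\begin{lem}\label{stratum}
The representation $\rho'$ is irreducible, and $\pi_{\rho'}$ contains a simple character $\theta'\in\mathcal C(\fa,\beta)$.
\end{lem}

\begin{proof}
Put $h(X)=(-1)^mf(-X)$ and $h'(X)=(-1)^mf'(-X)$, so that $h$ is the minimal polynomial of $\beta$. Let $Q\in K[X]$ be a monic integral lift of the minimal polynomial of $\bar\beta$ over $k_K$. It has degree $m/e$. The polynomial
\[
h_0(X)=\varpi^{-lm/e}Q(\varpi^lX^e)
\]
is monic of degree $m$, and $\val(h_0(\beta))>-mr$. By \eqref{orthogonal}, $\val_r(h_0-h)>-mr$. Since $\kappa>0$, we also have $\val_r(h_0-h')>-mr$.

Let $\beta'$ be a root of $h'$. It has valuation $-l/e$, and $\val(h_0(\beta'))>-mr$. So the residue of $\varpi^l\beta'^e$ is conjugate to $\bar\beta$. The extension $K[\beta']/K$ therefore has ramification index at least $e$ and residue degree at least $m/e$. Hence $h'$ is irreducible. Consequently $\rho'$ is irreducible, and the element in its datum has irreducible characteristic polynomial $h'$.

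Identify $K^m$ with $E$, so that $\fa$ is the order of the chain of fractional ideals of $E$. Define $b\in\mathrm{End}_K(E)$ by
\[
b(\beta^j)=\beta^{j+1}\quad(0\le j<m-1),\qquad b(\beta^{m-1})=\beta^m-h'(\beta).
\]
This is the companion matrix of $h'$. After conjugation, we may assume that $b$ is the element in the datum of $\rho'$. The map $b-\beta$ kills $\beta^j$ for $0\le j<m-1$. It sends $\beta^{m-1}$ to $(h-h')(\beta)$, which has valuation $\kappa-mr$. By \eqref{orthogonal} and Lemma \ref{polynomial},
\[
\val((b-\beta)x)\ge\val(x)+\kappa-r\ge\val(x)-r/2\qquad(x\in E).
\]
That is, $b-\beta\in\fP^{-[l/2]}$.

In particular $b\in\beta U_\fa^1$. By \eqref{orthogonal}, $H(b)\in H(\beta)U_\fa^1$ for every nonzero $H\in K[X]$ of degree less than $m$. So $K[b]^\times$ normalizes $\fa$. A maximal subfield normalizes only one hereditary order, so the stratum of $\rho'$ is $[\fa,l,0,b]$.

Therefore $\pi_{\rho'}$ contains the character $\psi_b=\psi_\beta$ of $U_\fa^{[l/2]+1}$. The compact abelian group $U_E^{0+}$ preserves the corresponding eigenspace, and has an eigenvector in it. This gives a character $\theta'$ of $U_E^{0+}U_\fa^{[l/2]+1}$ that extends $\psi_\beta$ and occurs in $\pi_{\rho'}$. By \S\ref{simplecharacters}, $\theta'\in\mathcal C(\fa,\beta)$.
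\end{proof}

From now on we use $(E,\beta,\theta')$ as the datum of $\rho'$. Its polynomial is $f$.

\begin{lem}\label{character}
We have $\theta'=\theta$.
\end{lem}

\begin{proof}
Let $\phi$ be the restriction of $\theta'/\theta$ to $U_E^{0+}$. We must show that $\phi=1$.

Let $L/K$ be tame of degree at most $N$, and let $c\in L$ satisfy $\val(c)>-r$. Put $G_c(X)=\Nm_{L/K}(1+cX)$. Choose $\eta$ represented by $c$, and divide \eqref{master} for $\eta$ by \eqref{master} for the trivial character. In Proposition \ref{twistformula}, only the last factor differs between $\rho$ and $\rho'$. By transitivity of norms, we find that $G=G_c$ satisfies
\begin{equation}\label{polynomialrelation}
\phi(G(\beta^{-1}))\prod_{g\ne1}{}^g\phi\Big(\Nm_g\,G\big((g\beta+z_g)^{-1}\big)\Big)=1,
\end{equation}
where $\Nm_g$ is the norm from $K_g\otimes_{gK}gE$ to $gE$. Hence \eqref{polynomialrelation} holds for every product $G$ of such polynomials.

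Suppose that $\phi\ne1$. Let $t\in\frac1e\Z$, $t>0$, be such that $\phi$ is trivial on $U_E^{t+}$ but not on $U_E^t$. By \eqref{orthogonal}, the group $U_E^t/U_E^{t+}$ is generated by the elements $1+a\beta^{-j}$ with $a\in K$, $1\le j\le m$, and $\val(a)+jr=t$. Fix one on which $\phi$ is nontrivial. Since $t(N/j-1)>1$, there is an integer $k$ with
\[
t-Nr<k<Nt/j-Nr=N\val(a)/j .
\]
Consider the trinomial
\[
G(X)=1+aX^j+\varpi^kX^N .
\]
The polynomial $G(\varpi^{-k/N}Y)$ has integral coefficients, and reduces to the separable polynomial $1+Y^N$. By Hensel's lemma, $G$ is separable and splits over an unramified extension of $K(\varpi^{1/N})$. Its reciprocal roots have valuation $k/N>-r$. Each irreducible factor of $G$, normalized to have constant term $1$, is therefore of the form $G_c$. So \eqref{polynomialrelation} holds for $G$.

Since $k+Nr>t$, we have $G(\beta^{-1})\in(1+a\beta^{-j})U_E^{t+}$. For $g\ne1$, every component of $(g\beta+z_g)^{-1}$ has valuation greater than $r$. So every component of $G((g\beta+z_g)^{-1})-1$ has valuation greater than $t$, and the corresponding factor of \eqref{polynomialrelation} is $1$. We conclude that $\phi(1+a\beta^{-j})=1$, a contradiction.
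\end{proof}

\begin{proof}[Proof of Theorem \ref{fibre}]
By Lemma \ref{character} and Theorem \ref{BH}(2), $\rho'$ contains $\alpha$. So $\rho'\cong\rho^\mu$ for a unique character $\mu$ of $E^\times/U_E^{0+}$. It remains to show that $\mu$ is trivial on $K^\times$ and on $\beta$. Put
\[
C=\prod_{g\ne1}{}^g\mu(\Nm_{K_g/gK}z_g).
\]
Let $c\in L$ represent a character $\eta$ of depth less than $r+n^{-2}$. For $g\neq1$, the character $\delta_g\eta$ is represented by $z_g+c$, which is congruent to $z_g$ modulo principal units, by \eqref{gap}. We apply Lemma \ref{mutwist} to each term of \eqref{master}. For $L=K$ and $\eta=1$, this gives
\begin{equation}\label{betarelation}
\mu(\beta)C=1 .
\end{equation}
For $r<-\val(c)<r+n^{-2}$, it gives
\begin{equation}\label{normrelation}
\mu(\Nm_{L/K}c)\,C^{[L:K]}=1 .
\end{equation}

Let $N'$ be either of $4n^3\pm1$, and let $a\in K^\times$ satisfy $r<-\val(a)/N'<r+n^{-2}$. The roots of $X^{N'}-a$ generate tame extensions of degree at most $N$, and their product is $a$, since $N'$ is odd. Multiplying \eqref{normrelation} over the irreducible factors of this polynomial, we get $\mu(a)C^{N'}=1$.

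The permitted values of $\val(a)$ include two consecutive integers, so quotients of such elements $a$ generate $K^\times$. Hence $\mu$ is trivial on $K^\times$, and $C^{N'}=1$. The two values of $N'$ are coprime, so $C=1$. Now \eqref{betarelation} gives $\mu(\beta)=1$.
\end{proof}

We can now prove Theorem \ref{maintheorem}, in the following more precise form.

\begin{thm}\label{classification}
Let $\pi$ be a supercuspidal representation of $\GL_n(F)$ with parameter $\sigma$. If $\sigma$ is essentially tame, or has a core $(K,\chi,\rho)$ with $\rho$ monogenic, then $\pi$ is determined by the essentially tame twists of degree at most $3n^4$. If $\sigma$ has a core with $\rho$ not monogenic, then $\pi$ is not determined by the set of all essentially tame twists. In particular, being monogenic does not depend on the choice of core or datum.
\end{thm}

\begin{proof}
If $\sigma$ is essentially tame, apply Lemma \ref{poles}. If $\rho$ is monogenic, then it is minimax, and the group in Theorem \ref{fibre} is trivial. If $\rho$ is not monogenic, then either $[E:K]<m$, or $[E:K]=m$ and $E^\times/K^\times\beta^\Z U_E^{0+}$ has a nontrivial character. In both cases Proposition \ref{invisible} provides $\sigma'\not\cong\sigma$ with the same essentially tame twists.
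\end{proof}

\begin{cor}\label{carayol}
A supercuspidal representation of $\GL_n(F)$ whose Swan conductor is prime to $n$ is determined by the essentially tame twists of degree at most $3n^4$.
\end{cor}

\begin{proof}
If $p\nmid n$, the parameter $\sigma$ is essentially tame. Otherwise $\dep(\sigma)\notin\Zp$, so $(F,1,\sigma)$ is a core. The valuation of $\beta$ has denominator $n$. Hence $E/F$ is totally ramified of degree $n$, and $\beta$ generates $E^\times/F^\times U_E^{0+}$.
\end{proof}

\section{Wild twists}\label{wildtwists}

In this section we prove Theorem \ref{wildtheorem}. We return to the normalization $\val(F^\times)=\Z$.

\begin{proof}[Proof of Theorem \ref{wildtheorem}]
(1) If $n$ is not a power of $p$, the twist in Lemma \ref{poles} has wild degree at most $w_n$. If $n$ is a power of $p$, then $\pi$ is determined by the twists of degree at most $n-1$ \cite{H93}, and these have wild degree at most $n/p$.

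(2) Put $w=w_n$ and $d=n/w\ge2$, and let $J$ be a positive integer. Choose $l$ prime to $p$ such that $r=l/w>2(J+w^2)$. There is a supercuspidal representation of $\GL_w(F)$ of depth $r$: take one built on the $(-l)$-th power of a uniformizer of a totally ramified extension of degree $w$. Let $\rho$ be its parameter. By \eqref{denominator}, $\alpha=\rho|_P$ is irreducible.

Let $S$ be the group of characters $\phi$ of $P$ with $\alpha\otimes\phi\cong\alpha$. Each of them occurs in $\alpha\otimes\alpha^\vee$, so $|S|\le w^2$. We can therefore choose an integer $j$ with $J\le j\le J+w^2$ that is not the depth of any element of $S$.

Let $L/F$ be unramified of degree $d$, and let $\varpi$ be a uniformizer of $F$. Let $\zeta$ be a unit of $L$ whose residue generates $k_L$ over $k_F$, and let $\xi_0$ be represented by $\zeta\varpi^{-j}$. Consider the characters $\xi=\xi_0\xi_1$, where $\xi_1$ is trivial on $F^\times U_L^j$, and put
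\[
\nu_\xi=\Ind_{L/F}\xi,\qquad\sigma_\xi=\rho\otimes\nu_\xi=\Ind_{L/F}(\rho_L\otimes\xi).
\]
For $1\ne g\in\mathrm{Gal}(L/F)$, the character ${}^g\xi/\xi$ has depth $j$, so its restriction to $P$ is not in $S$. The representations $\alpha\otimes{}^g\xi$ of $P$ are therefore pairwise inequivalent, and $\sigma_\xi$ is irreducible of dimension $n$. The determinant of $\nu_\xi$ depends only on $\xi|_{F^\times}$. So neither $\det\nu_\xi$ nor $\det\sigma_\xi$ depends on $\xi$.

Let $\tau$ be irreducible with $w(\tau)<w$. By \eqref{denominator}, $\dep(\tau)\ne r$, so all constituents of $\rho\otimes\tau$ have depth at least $r$. Since $\nu_\xi$ has depth $j<r/2$, Theorem \ref{DH} shows that
\[
\gamma(\sigma_\xi\otimes\tau)=\eps(\rho\otimes\tau\otimes\nu_\xi)
\]
does not depend on $\xi$.

Finally, the characters $\xi$ have $q^{(d-1)(j-1)}$ distinct restrictions to $P$. Two representations $\sigma_\xi,\sigma_{\xi'}$ have a common constituent on $P$ only if $\xi'|_P\in({}^g\xi|_P)S$ for some $g$. By Theorem \ref{BH}(2), the $\sigma_\xi$ give at least $q^{(d-1)(J-1)}/(dw^2)$ endo-classes. This tends to infinity with $J$.

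The last assertion of the theorem follows, since $w_n=1$ exactly when $p\nmid n$ or $n=p$.
\end{proof}

\begin{thebibliography}{ALSX16}

\bibitem[A23]{A23} M. Adrian, \emph{On the sharpness of the bound for the local converse theorem of $p$-adic $\GL_N$, general $N$}, preprint (2023).

\bibitem[AHL26]{AHL26} M. Adrian, M. Horzepa, and D. C. Luo, \emph{Local converse theorems for $k$-middle supercuspidal representations of $p$-adic $\GL(kn)$}, arXiv:2610.24918.

\bibitem[AL16]{AL16} M. Adrian and B. Liu, \emph{Some results on simple supercuspidal representations of $\GL_n(F)$}, J. Number Theory 160 (2016).

\bibitem[ALST18]{ALST18} M. Adrian, B. Liu, S. Stevens, and G. K.-F. Tam, \emph{On the sharpness of the bound for the local converse theorem of $p$-adic $\GL_{\mathrm{prime}}$}, Proc. Amer. Math. Soc. Ser. B 5 (2018).

\bibitem[ALSX16]{ALSX16} M. Adrian, B. Liu, S. Stevens, and P. Xu, \emph{On the Jacquet conjecture on the local converse problem for $p$-adic $\GL_N$}, Represent. Theory 20 (2016).

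\bibitem[B87]{B87} C. J. Bushnell, \emph{Hereditary orders, Gauss sums and supercuspidal representations of $\GL_N$}, J. Reine Angew. Math. 375/376 (1987).

\bibitem[BF85]{BF85} C. J. Bushnell and A. Fr\"ohlich, \emph{Non-abelian congruence Gauss sums and $p$-adic simple algebras}, Proc. London Math. Soc. (3) 50 (1985).

\bibitem[BH96]{BH96} C. J. Bushnell and G. Henniart, \emph{Local tame lifting for $\GL(N)$ I: simple characters}, Publ. Math. IH\'ES 83 (1996).

\bibitem[BH99]{BH99} C. J. Bushnell and G. Henniart, \emph{Local tame lifting for $\GL(n)$ II: wildly ramified supercuspidals}, Ast\'erisque 254 (1999).

\bibitem[BH03]{BH03} C. J. Bushnell and G. Henniart, \emph{Local tame lifting for $\GL(n)$ IV: simple characters and base change}, Proc. London Math. Soc. (3) 87 (2003).

\bibitem[BH14a]{BH14a} C. J. Bushnell and G. Henniart, \emph{To an effective local Langlands correspondence}, Mem. Amer. Math. Soc. 231 (2014), no. 1087.

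\bibitem[BH14b]{BH14b} C. J. Bushnell and G. Henniart, \emph{Langlands parameters for epipelagic representations of $\GL_n$}, Math. Ann. 358 (2014).

\bibitem[BH19]{BH19} C. J. Bushnell and G. Henniart, \emph{Local Langlands correspondence and ramification for Carayol representations}, Compos. Math. 155 (2019).

\bibitem[BHK98]{BHK98} C. J. Bushnell, G. Henniart, and P. C. Kutzko, \emph{Local Rankin--Selberg convolutions for $\GL_n$: explicit conductor formula}, J. Amer. Math. Soc. 11 (1998).

\bibitem[BK93]{BK93} C. J. Bushnell and P. C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton Univ. Press, 1993.

\bibitem[C19]{C19} J. Chai, \emph{Bessel functions and local converse conjecture of Jacquet}, J. Eur. Math. Soc. 21 (2019).

\bibitem[DH81]{DH81} P. Deligne and G. Henniart, \emph{Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$}, Invent. Math. 64 (1981).

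\bibitem[GJ72]{GJ72} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[HT01]{HT01} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, Princeton Univ. Press, 2001.

\bibitem[H84]{H84} G. Henniart, \emph{La conjecture de Langlands locale pour $\GL(3)$}, M\'em. Soc. Math. France 11--12 (1984).

\bibitem[H93]{H93} G. Henniart, \emph{Caract\'erisation de la correspondance de Langlands locale par les facteurs $\varepsilon$ de paires}, Invent. Math. 113 (1993).

\bibitem[H00]{H00} G. Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000).

\bibitem[Ho77]{Ho77} R. Howe, \emph{Tamely ramified supercuspidal representations of $\GL_n$}, Pacific J. Math. 73 (1977).

\bibitem[JL18]{JL18} H. Jacquet and B. Liu, \emph{On the local converse theorem for $p$-adic $\GL_n$}, Amer. J. Math. 140 (2018).

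\bibitem[JPSS83]{JPSS83} H. Jacquet, I. I. Piatetski-Shapiro, and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem[K80]{K80} P. Kutzko, \emph{The Langlands conjecture for $\GL_2$ of a local field}, Ann. of Math. 112 (1980).

\bibitem[KM85]{KM85} P. Kutzko and A. Moy, \emph{On the local Langlands conjecture in prime dimension}, Ann. of Math. 121 (1985).

\bibitem[LRS93]{LRS93} G. Laumon, M. Rapoport, and U. Stuhler, \emph{$\mathcal D$-elliptic sheaves and the Langlands correspondence}, Invent. Math. 113 (1993).

\bibitem[LS25]{LS25} D. C. Luo and S. Stevens, \emph{On the local converse theorem for depth $\frac1N$ supercuspidal representations of $\GL(2N,F)$}, arXiv:2505.22357.

\bibitem[T04]{T04} T. Takahashi, \emph{Epsilon factor for $\GL_l\times\GL_{l'}$; $l\ne l'$ primes}, arXiv:math/0408293.

\bibitem[X13]{X13} P. Xu, \emph{A remark on the simple cuspidal representations of $\GL(n,F)$}, arXiv:1310.3519.

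\end{thebibliography}

\end{document}
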